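\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eh}{\mathbf{eh}}
\newcommand{\Rp}{\mathbf{R}^+}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\title[Desingularization obstructions without gluing]{Obstructions to the desingularization of Einstein orbifolds without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

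\begin{document}

\begin{abstract}
Suppose that a compact Einstein $4$-orbifold with $\RR^4/\ZZ_2$ singularities is a limit of Einstein metrics on its minimal resolution. Ozuch proved that one half of its curvature has rank at most one at the singular points, provided that the metrics are stable and Ricci-flat, or that the orbifold is rigid and has a single singular point. We give a short proof of this theorem. It uses neither a gluing construction nor the integrability of Einstein deformations. The maximum principle controls the selfdual curvature across the bubble, and the obstruction is then read off from one test tensor in the stable case, and from one integral over a $2$-sphere in the rigid case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Given a closed $4$-manifold $M$, let $\mathbf{E}(M)$ be the moduli space of metrics of volume one which solve
$$\Ric(\g)=\Lambda\g$$
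for some $\Lambda\in\RR$. A sequence in $\mathbf{E}(M)$ with bounded diameter subconverges to an Einstein orbifold, whose singular points are created by Ricci-flat ALE bubbles \cite{and,bkn}. Not every Einstein orbifold arises in this way, because the bubbles constrain the curvature of the limit at its singular points.

\subsection*{The obstruction in the compact case}

In this article, $(M_o,\g_o)$ is a compact Einstein $4$-orbifold with $\Ric(\g_o)=\Lambda\g_o$ whose singularities are modeled on $\RR^4/\ZZ_2$. The manifold
$$M=M_o\# T^*\Sp^2\#\cdots\# T^*\Sp^2$$
is obtained by resolving each singular point, in either orientation. We write $\Rp$ for the selfdual block of the curvature operator.

If $\g_o$ is a limit of Einstein metrics on $M$, then $\det\Rp_{\g_o}=0$ at each singular point, in one of the two local orientations. This was discovered by Biquard \cite{biq1} and extended to Gromov-Hausdorff limits by Ozuch \cite{ozu2}. The first main theorem of \cite{ozu} gives a second obstruction.

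\begin{thm}[Ozuch]\label{main}
Let $\g_n\in\mathbf{E}(M)$ converge to $(M_o,\g_o)$ in the Gromov-Hausdorff sense. Suppose that one of the following holds (see Definition \ref{def stable rigid}):
\begin{enumerate}
\item the metrics $\g_n$ are Ricci-flat and stable;
\item $M_o$ has a single singular point and $\g_o$ is rigid.
\end{enumerate}
Let $p$ be a singular point. Along a subsequence, an Eguchi-Hanson bubble forms at $p$. In the local orientation for which this bubble is anti-selfdual, and in a suitable orthonormal basis,
$$\Rp_{\g_o}(p)=\begin{bmatrix}0&0&0\\0&0&0\\0&0&\Lambda\end{bmatrix}.$$
\end{thm}

Our purpose is to give a simpler proof of this theorem.

\begin{rem}
The statement in \cite{ozu} also assumes that the Einstein deformations of $\g_o$ are integrable. We do not need this. We do not revisit the other results of \cite{ozu}, on nondegenerate sequences and on $\mathbb{T}^4/\ZZ_2$.
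\end{rem}

\subsection*{The gluing approach}

The proof in \cite{ozu} starts from the theorem of \cite{ozu1,ozu2} that every Einstein metric close to $\g_o$ results from a gluing-perturbation procedure. It builds an approximate solution by matched expansions on the bubble and on the orbifold, and projects the error on an approximate cokernel. The projection is evaluated with the second variation computations of \cite{biq2}, and the stable case uses the eigenvalue estimates of \cite{biq3}. The recent articles \cite{lo,yao} on related questions also rely on this framework, and we know of no other proof of Theorem \ref{main}.

\subsection*{A direct approach}

We work with the given metrics $\g_n$. The bundle $\Omega^+$ of selfdual $2$-forms is flat on the bubble. Its curvature is $\Rp$, and the equations we use for it do not involve the large tensor $W^-$. The maximum principle then gives our key estimate, Proposition \ref{comparison}. With $r$ the distance to $p$, it says that in suitable frames
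$$\g_n-\g_o=O\big((s/r)^{7/3}\big)\quad\Longrightarrow\quad \Rp_{\g_n}-\Rp_{\g_o}=O\big(r^2(s/r)^{7/3}\big).$$
This is better by a factor $r^4$ than what differentiating the metric gives.

The hypothesis always holds if $s\to0$ slowly enough, and this suffices in the stable case. In the rigid case it holds with $s$ comparable to the size $\sqrt t$ of the bubble. To see this, we cut out the bubble at radius $t^{1/3}$ and apply an ordinary elliptic estimate on $M_o$. If $0,\lambda_2,\lambda_3$ are the eigenvalues of $\Rp_{\g_o}(p)$, the first diagonal entry of $t^{-1}\Rp_{\g_n}$ then converges on the bubble to a solution of $\Delta f=-4\lambda_2\lambda_3$. The behavior of $f$ at infinity forces its mean over the zero section $\Sp^2$ to be $-\frac12\lambda_2\lambda_3$. Stokes' theorem forces this mean to vanish.

\subsection*{Origin of the ingredients}

Reading the obstructions from the connection on $\Omega^+$ is an idea of Biquard \cite{biq2}; see \cite{fkp} for the formalism. Products of a closed anti-selfdual form with a selfdual form serve as test tensors in \cite{biq3,bo}. The identification of the bubble follows Nakajima \cite{nak}. Curvature decay by a refined Kato inequality goes back to \cite{bkn,ban}, and coordinates on necks are constructed in \cite{ac,ban,ozu1}; we prove the versions we need. Our harmonic frames are a linear substitute for Uhlenbeck's Coulomb gauge \cite{uhl}, and the function with $\Delta u=8$ is also central in \cite{bh}. Apart from standard elliptic theory and comparison geometry, the results we quote are stated in Section \ref{sec def} and in the Appendix.

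\section{Main definitions}\label{sec def}

\begin{note}
Einstein metrics are written in bold, and $\e$ is the Euclidean metric. We set $\Delta=-\nabla^*\nabla$ on all bundles. Constants $C$ do not depend on $n$, estimates are meant for large $n$, and we pass to subsequences freely. We fix a smooth cut-off function $\kappa$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
\end{note}

\subsection{Curvature of Einstein $4$-manifolds}

On an oriented Einstein $4$-manifold, $\Rp=W^++\frac{\Lambda}{3}$ is a symmetric endomorphism of $\Omega^+$ of trace $\Lambda$. The Levi-Civita connection on $\Omega^+$ has selfdual curvature, so it is Yang-Mills \cite[Chapter 13]{bes}. In an oriented orthonormal frame $(\sigma_i)$ of $\Omega^+$, its suitably normalized connection forms satisfy
\begin{equation}\label{structure}
dA_i+c\,A_j\wedge A_k=\Rp\sigma_i
\end{equation}
for cyclic $(i,j,k)$, where $c$ is a universal constant. The Weitzenb\"ock formula $\Delta W^+=2\Lambda W^+-6(W^+)^2+2|W^+|^2$ of \cite{der} can be written
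\begin{equation}\label{weitz}
\Delta\Rp=Q(\Rp),\qquad Q(X)=2(\tr X)X-2X^2-4X^\#,
\end{equation}
where $X^\#$ is the cofactor matrix. The same holds in the opposite orientation. We also use the refined Kato inequality of \cite{gl}:
\begin{equation}\label{kato}
\big|\nabla|W^\pm|\big|^2\leqslant\tfrac35|\nabla W^\pm|^2\quad\text{where }W^\pm\neq0.
\end{equation}

\begin{defn}\label{def stable rigid}
Let $P=\frac12\nabla^*\nabla-\mathring{R}$, acting on symmetric $2$-tensors. A Ricci-flat metric is \emph{stable} if $\langle Pk,k\rangle_{L^2}\geqslant0$ for all $k$. An Einstein metric is \emph{rigid} if $\ker P$ contains no nonzero traceless divergence-free tensor. In particular, it is rigid if $\ker P=0$, which is the condition used in \cite{ozu}.
\end{defn}

Identify traceless symmetric $2$-tensors isometrically with $\Omega^-\otimes\Omega^+$. For a Ricci-flat metric, $2P=\nabla^*\nabla-2W^-\otimes1-1\otimes2W^+$ on this bundle, and a closed anti-selfdual form $\xi$ satisfies $\nabla^*\nabla\xi=2W^-\xi$. For a compactly supported section $\sigma$ of $\Omega^+$, integrating the cross term $\frac12\langle\nabla|\xi|^2,\nabla|\sigma|^2\rangle$ by parts gives
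\begin{equation}\label{test}
2\big\langle P(\xi\otimes\sigma),\xi\otimes\sigma\big\rangle_{L^2}=\int|\xi|^2\big(|\nabla\sigma|^2-2\langle\Rp\sigma,\sigma\rangle\big).
\end{equation}

\subsection{The Eguchi-Hanson metric}

Let $(\alpha_i)$ be the standard invariant coframe of $\Sp^3$, with $d\alpha_1=2\alpha_2\wedge\alpha_3$. For $x\in\RR^4/\ZZ_2$, put $u=\sqrt{1+|x|^4}$. The metric
$$\eh=\frac{|x|^2}{u}\big(d|x|^2+|x|^2\alpha_1^2\big)+u\,(\alpha_2^2+\alpha_3^2)$$
extends to $T^*\Sp^2$, with zero section $\Sp^2=\{u=1\}$. It equals $\e+O(|x|^{-4})$ at infinity, with the corresponding decay of derivatives. We orient it so that $W^+=0$, and use the following properties.
\begin{itemize}
\item The group $U(2)$ acts by isometries, linearly in $x$, and transitively on each level set of $u$. Moreover $\Delta u=8$.
\item The bundle $\Omega^+$ has a parallel orthonormal frame $(\omega_i)$. On $\Sp^2$, the form $\omega_1$ restricts to a positive constant multiple of the area form, and $\omega_2,\omega_3$ restrict to zero.
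\item The form $d(\alpha_1/u)$ extends smoothly over $\Sp^2$. It is closed, anti-selfdual and $O(|x|^{-4})$.
\end{itemize}

\subsection{Bubbles and necks}

We quote three classical results.
\begin{enumerate}
\item[(a)] \cite{and,bkn,ban} Consider complete pointed Einstein $4$-manifolds with bounded Einstein constants and bounded $\int|\Rm|^2$, whose unit balls at the base points have volume bounded below. A subsequence converges to an Einstein orbifold with finitely many singular points. The convergence is smooth on compact subsets of the regular part, and volumes of balls converge.
\item[(b)] \cite{bkn} A complete Ricci-flat $4$-manifold $N$ with Euclidean volume growth and $\int|\Rm|^2<\infty$ is ALE, asymptotic to a cone $\RR^4/\Gamma$.
\item[(c)] \cite{nak,kro} If moreover $N$ is oriented and $\Gamma=\ZZ_2$, then
$$\int_N|W^+|^2+|W^-|^2=8\pi^2\big(\chi(N)-\tfrac12\big),\qquad\int_N|W^+|^2-|W^-|^2=12\pi^2\operatorname{sign}(N).$$
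If such an $N$ is hyperk\"ahler, then it is homothetic to $\eh$.
\end{enumerate}

From now on, $\g_n\in\mathbf{E}(M)$ converges to $\g_o$. The Gauss-Bonnet formula bounds $\int|\Rm|^2$ and the Einstein constants $\Lambda_n$. So (a) applies, $\Lambda_n\to\Lambda$, and $\vol(\g_o)=1$.

\begin{lem}\label{bubble}
For each singular point $p$, there are $p_n\to p$ and $t=t_n\to0$ such that:
\begin{enumerate}
\item $(M,t^{-1}\g_n,p_n)$ converges smoothly to $(T^*\Sp^2,\eh)$;
\item if $\sqrt{t_n}\ll\ell_n\ll1$, then $(M,\ell_n^{-2}\g_n,p_n)$ converges to $(\RR^4/\ZZ_2,\e,0)$, smoothly away from $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_n$ maximize $|\Rm|$ near $p$, and let $t^{-1}$ be this maximum. The rescalings in (1) converge to a smooth, complete, nonflat, Ricci-flat manifold $N=N_p$.

Call volume ratio of a ball its volume divided by that of the Euclidean ball of the same radius. Small balls around $p$ have ratio close to $\frac12$. By Bishop-Gromov, the asymptotic volume ratio of $N$ is at least $\frac12$, and it is less than $1$ since $N$ is not flat. By (b), $N$ is ALE with group $\ZZ_2$, and its asymptotic ratio equals $\frac12$. By Bishop-Gromov again, in any limit as in (2) all balls centered at the base point have ratio $\frac12$. The equality case gives (2).

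If the universal cover of $N$ had two or more sheets, its asymptotic volume ratio would be at least $1$, and $N$ would be flat. So $N$ is simply connected. View it as a compact manifold with boundary $\mathbb{RP}^3$. Then $b_1=b_3=0$, the group $H^2(N;\ZZ)$ is free, and it surjects onto $H^2(\mathbb{RP}^3;\ZZ)=\ZZ_2$ because $H^3(N,\partial N;\ZZ)=H_1(N;\ZZ)=0$. Hence $\chi(N)=1+b_2\geqslant2$.

By (2), the distance to $p_n$ has no critical point between the scales $\sqrt t$ and $1$, so this neck is a product (see also \cite{ac}). Thus $M$ is obtained from $M_o$ by inserting $N_p$ at each singular point. Since $M$ is also obtained by inserting copies of $T^*\Sp^2$, comparing Euler characteristics gives $\chi(N_p)=2$ for every $p$.

So $b_2(N)=1$. The intersection form is nondegenerate, because the boundary is a rational homology sphere. Orient $N$ so that its signature is $-1$. Then (c) gives $W^+=0$. Being simply connected, $N$ is hyperk\"ahler, hence homothetic to $\eh$. Multiplying $t$ by a constant gives (1).
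\end{proof}

\begin{rem}
The recent preprint \cite{z2} shows that $\eh$ is the only Ricci-flat ALE metric with group $\ZZ_2$, up to scale. We do not use this.
\end{rem}

We now fix $p$. Let $d_n$ be the $\g_n$-distance to $p_n$, and let $r$ be the $\g_o$-distance to $p$. The bubble orients a ball of fixed radius around $p_n$, and hence, along a subsequence, a neighborhood of $p$. We use these orientations throughout.

\section{The selfdual curvature along a degeneration}

The tool in this section is the maximum principle, in the form of Lemma \ref{max} of the Appendix. We apply it to norms of sections through the weak inequality $-\Delta|X|\leqslant|\Delta X|$.

\subsection{Curvature bounds}

\begin{prop}\label{bounds}
There is $\delta_0>0$ such that on $\{d_n\leqslant\delta_0\}$, with $\rho=\max(\sqrt t,d_n)$,
$$|\Rp_{\g_n}|\leqslant C,\qquad|\Rm_{\g_n}|\leqslant C(1+t^2\rho^{-6}).$$
\end{prop}

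\begin{proof}
Let $w=(1+|W^\pm|^2)^{1/2}$. By \eqref{weitz} and \eqref{kato}, $w\Delta w\geqslant\frac23|\nabla w|^2-Cw^3$. Therefore $v=w^{1/3}$ satisfies
\begin{equation}\label{v4}
(1-\Delta)v\leqslant C_0v^4.
\end{equation}
Let $c_0$ be the constant of Lemma \ref{max}. By Lemma \ref{bubble}(2), we can fix $K$ large and $\delta_0\leqslant c_0$ small so that $C_0v^3\leqslant c_0\rho^{-2}$ on $\{K\sqrt t\leqslant d_n\leqslant\delta_0\}$. On $\{d_n\leqslant K\sqrt t\}$, the same inequality holds for $W^+$, because the bubble is anti-selfdual. For $W^-$, we have there $v^4\leqslant Ct^{-4/3}\leqslant Ct^{1/3}\rho^{-10/3}$. Finally, $v$ is bounded on $\{d_n=\delta_0\}$.

Put $\theta=0$ for $W^+$ and $\theta=1$ for $W^-$. Lemma \ref{max}(1) gives $v\leqslant C(\rho^{-1/3}+\theta t^{1/3}\rho^{-4/3})$. Inserting this in \eqref{v4} yields
$$(1-\Delta)v\leqslant C(\rho^{-4/3}+\theta t^{4/3}\rho^{-16/3}).$$
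Lemma \ref{max}(2) then gives $v\leqslant C(1+\theta t^{2/3}\rho^{-2})$.
\end{proof}

\subsection{Comparison with the orbifold}

\begin{defn}\label{def scale}
Let $s=s_n\to0$ with $s\geqslant\sqrt t$. The convergence \emph{has scale $s$} at $p$ if, for some $\delta_1>0$, there are orientation-preserving embeddings $\psi_n:\{s\leqslant r\leqslant\delta_1\}\to M$ with the following properties.
\begin{enumerate}
\item The hypersurface $\psi_n(\{r=s\})$ bounds a compact region $Z_n\ni p_n$ of diameter at most $Cs$, disjoint from $\psi_n(\{r>s\})$.
\item The tensor $h=\psi_n^*\g_n-\g_o$ satisfies
$$|h|\leqslant\tfrac12,\qquad|h|+r|\nabla h|\leqslant C(s/r)^{7/3},$$
and $|\nabla^2h|\leqslant C(r_0)s^{7/3}$ on $\{r\geqslant r_0\}$ for each fixed $r_0>0$.
\end{enumerate}
\end{defn}

Since $\g_n\to\g_o$ smoothly away from the singular points, \emph{the convergence always has some scale}: it suffices to let $s_n\to0$ slowly enough.

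Given a scale $s$, we identify the annulus with its image and set $\rho=\max(s,d_n)$. This function is comparable to $r$ on the annulus and to $s$ on $Z_n$. We trivialize $\Omega^+_{\g_o}$ near $p$ by radial parallel transport, which is possible because $-1$ acts trivially on $2$-forms at the origin. In this frame the connection form is $\Theta_o=O(r)$, and the matrix $R_o$ of $\Rp_{\g_o}$ is a smooth even function of the normal coordinates.

\begin{prop}\label{comparison}
Suppose that the convergence has scale $s$. For some fixed $\delta>0$, the bundle $\Omega^+_{\g_n}$ has an orthonormal frame $(\sigma_i)$ over $B_n=Z_n\cup\{s\leqslant r\leqslant\delta\}$ in which the matrix $R_n$ of $\Rp_{\g_n}$ satisfies
\begin{align}
|\nabla\sigma_i|\leqslant C\rho,\qquad|R_n-R_o(p)|&\leqslant C\rho^2&&\text{on }B_n,\label{rough}\\
|R_n-R_o|&\leqslant Cs^{7/3}r^{-1/3}&&\text{on }\{2s\leqslant r\leqslant\delta\}.\label{fine}
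\end{align}
\end{prop}

\begin{proof}
All operators are taken with respect to $\g_n$.

\smallskip\noindent\emph{Step 1: a model.} On the trivial bundle $E=B_n\times\RR^3$, define a metric connection and an endomorphism by
$$\Theta=\kappa(r/s)\,\Theta_o,\qquad T=R_o(p)+\kappa(r/s)\big(R_o-R_o(p)\big),$$
where $\kappa(r/s)=0$ on $Z_n$. Then $|F_\Theta|\leqslant C$ and $|\Theta|+|\nabla T|\leqslant C\rho$. Moreover,
\begin{equation}\label{model}
|d_\Theta^*F_\Theta|\leqslant Cs^{7/3}\rho^{-10/3},\qquad|\Delta T-Q(T)|\leqslant Cs^{7/3}\rho^{-7/3}.
\end{equation}
Indeed, on $\{r\geqslant2s\}$ both expressions vanish for the metric $\g_o$, so for $\g_n$ they are $O(|h|+|\nabla h|)$ and $O(|h|+r|\nabla h|)$ respectively. On the rest of $B_n$ they are $O(s^{-1})$ and $O(1)$.

On $\{r\geqslant2s\}$, the square root of $\g_o^{-1}\g_n$ induces an isometry $\Phi_0:E=\Omega^+_{\g_o}\to\Omega^+_{\g_n}$. By the $C^2$ bound on $h$,
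\begin{equation}\label{phi0}
|\nabla\Phi_0|+|\Delta\Phi_0|+|\Rp_{\g_n}-\Phi_0T\Phi_0^*|\leqslant C(r_0)s^{7/3}\quad\text{on }\{r\geqslant r_0\}.
\end{equation}

\smallskip\noindent\emph{Step 2: a harmonic gauge.} Let $\Phi$ be the section of $\operatorname{Hom}(E,\Omega^+_{\g_n})$ with $\Delta\Phi=0$ in $B_n$ and $\Phi=\Phi_0$ on $\partial B_n$. Its norm is subharmonic, so $|\Phi|\leqslant\sqrt3$. The bundle-valued $1$-form $\beta=\nabla\Phi$ satisfies $d^*\beta=0$ and $d\beta=F\Phi$, where $F$ is the curvature of $\operatorname{Hom}(E,\Omega^+_{\g_n})$.

The Weitzenb\"ock formula on $1$-forms involves only $\Ric$ and $F$, and these are bounded by Proposition \ref{bounds}. Since $\Omega^+_{\g_n}$ is Yang-Mills, we obtain
$$|\Delta\beta|\leqslant C_1|\beta|+C|d_\Theta^*F_\Theta|,$$
with $C_1$ independent of $\delta$. We fix $\delta$ so small that $B_n\subset\{d_n\leqslant\delta_0\}$, and that $C_1$ and the constant $C_2$ of Step 3 are at most $c_0\rho^{-2}$ on $B_n$. With $m=\max_{\partial B_n}|\beta|$, Lemma \ref{max}(1) and \eqref{model} give
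\begin{equation}\label{beta0}
|\beta|\leqslant C\big(m\rho^{-1/3}+s^{7/3}\rho^{-4/3}\big).
\end{equation}

We claim that $m\leqslant Cs^{7/3}$. Otherwise, $s^{7/3}/m\to0$ along a subsequence. The sections $\Psi_n=(\Phi-\Phi_0)/m$ vanish on $\{r=\delta\}$, where $\max|\nabla\Psi_n|\to1$. By \eqref{phi0} and \eqref{beta0}, on each $\{r\geqslant r_0\}$ they satisfy $\Delta\Psi_n\to0$ and $|\nabla\Psi_n|\leqslant Cr^{-1/3}+o(1)$, with $C$ independent of $r_0$. By elliptic estimates up to the boundary, they subconverge in $C^1_{\rm loc}(\{0<r\leqslant\delta\})$ to a nonzero harmonic section $\Psi$ vanishing on $\{r=\delta\}$. This section is bounded, since $r^{-1/3}$ is integrable along rays. But a bounded nonnegative subharmonic function on a punctured ball which vanishes on the boundary is zero. Applied to $|\Psi|$, this is a contradiction. Therefore
\begin{equation}\label{beta}
|\beta|\leqslant Cs^{7/3}\rho^{-4/3}\leqslant C\rho.
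\end{equation}

\smallskip\noindent\emph{Step 3: the curvature.} The section $\Phi^*\Phi-1$ vanishes on $\partial B_n$, and its Laplacian is bounded by $C|\beta|^2\leqslant Cs^{7/3}\rho^{-7/3}$. By Lemma \ref{max}(1), it is $O(s^{7/3}\rho^{-1/3})$, and in particular it tends to zero uniformly. So $U=\Phi(\Phi^*\Phi)^{-1/2}$ is an isometry with
$$|U-\Phi|\leqslant Cs^{7/3}\rho^{-1/3},\qquad|\nabla U|\leqslant C|\beta|.$$
Let $D=\Rp_{\g_n}-\Phi T\Phi^*$. By \eqref{weitz} and $\Delta\Phi=0$,
$$\Delta D=Q(\Rp_{\g_n})-\Phi(\Delta T)\Phi^*+O\big(|\beta||\nabla T|+|\beta|^2\big).$$
Since $Q$ commutes with conjugation by isometries, $\Phi Q(T)\Phi^*=Q(\Phi T\Phi^*)+O(|U-\Phi|)$. With \eqref{model} and \eqref{beta}, this gives
$$|\Delta D|\leqslant C_2|D|+Cs^{7/3}\rho^{-7/3}.$$
Here $C_2$ is a Lipschitz constant of $Q$ on a fixed bounded set, and does not depend on $\delta$. On $\partial B_n$ we have $|D|\leqslant Cs^{7/3}$ by \eqref{phi0}. Lemma \ref{max}(1) gives $|D|\leqslant Cs^{7/3}\rho^{-1/3}$.

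Finally, let $(\sigma_i)$ be the image under $U$ of the standard frame of $E$. Then $|\nabla\sigma_i|\leqslant C(|\beta|+|\Theta|)\leqslant C\rho$ and $|R_n-T|\leqslant Cs^{7/3}\rho^{-1/3}\leqslant C\rho^2$. This proves \eqref{rough} and \eqref{fine}.
\end{proof}

\section{Convergence to a rigid orbifold}

In this section, $p$ is the only singular point and $\g_o$ is rigid. We prove the following statement.

\begin{prop}\label{rate}
The convergence has scale $s=C\sqrt t$ for some constant $C$.
\end{prop}

\subsection{Coordinates on the neck}

We use normal coordinates for $\g_o$ near $p$, and set $\eta(r)=r^2+t^2r^{-4}$.

\begin{lem}\label{neck}
For $K$ large and $\delta$ small, there are embeddings $\psi_n:\{r\geqslant K\sqrt t\}\subset M_o\to M$ such that $\psi_n^*\g_n\to\g_o$ smoothly on compact subsets of $M_o\setminus\{p\}$, and
\begin{equation}\label{neck est}
|\partial^j(\psi_n^*\g_n-\e)|\leqslant C\eta(r)r^{-j}\qquad\text{for }j\leqslant2\text{ and }K\sqrt t\leqslant r\leqslant\delta,
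\end{equation}
with $C$ independent of $K$ and $\delta$. The complement of the image contains $p_n$ and lies in $\{d_n\leqslant2K\sqrt t\}$.
\end{lem}

\begin{proof}
We work on the double cover of the neck. For each dyadic $\ell\in[K\sqrt t/4,4\delta]$, we first find an odd chart $x_\ell$ on $\{\ell/4<d_n<4\ell\}$, with $|x_\ell|/d_n$ close to $1$, in which $\g_n=\e+O(\eta(\ell))$ in $C^2$. Here and below, norms are taken after rescaling by $\ell$, and $\eta=\eta(\ell)$.

By Lemma \ref{bubble}(2), there is an odd chart $y$ onto $\{\frac1{10}<|y|<10\}$ in which the rescaled metric is as $C^{10}$-close to $\e$ as we wish, and $|y|$ is close to $d_n/\ell$. By Proposition \ref{bounds} and interior estimates for $\Delta\Rm=\Rm*\Rm$, its curvature is $O(\eta)$ in $C^5$. Consider on $T^*\oplus\RR$ the connection
$$\mathcal D(\theta,f)=(\nabla\theta,\,df-\theta),$$
whose curvature is given by $\Rm$. Cover the annulus by two thickened hemispheres, each identified with a convex set, and pick a point in their connected intersection. Extend the value of $(dy^i,y^i)$ at this point to each piece by radial parallel transport. The two extensions have covariant derivative $O(\eta)$, so they differ by $O(\eta)$ on the overlap. A cut-off joins them into a section $(\theta^i,f^i)$ with $\mathcal D(\theta^i,f^i)=O(\eta)$ in $C^2$.

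It follows that $\nabla df^i=O(\eta)$ in $C^1$, and that $f^i$ is $C^3$-close to $y^i$. Both properties persist when we replace $f^i$ by its odd part. The matrix $\langle df^i,df^j\rangle$ is then constant up to $O(\eta)$ in $C^2$. A linear change of the $f^i$, close to the identity, gives the chart $x_\ell$.

For $\ell\geqslant\ell_n$, where $\ell_n\to0$ slowly enough, we take instead for $x_\ell$ the inverse of the embedding given by the smooth convergence to $\g_o$. It satisfies the same estimate, because $\g_o=\e+O(r^2)$.

The transition map between consecutive charts is odd, and preserves $\e$ up to $O(\eta)$ in $C^2$. Its second derivatives are therefore $O(\eta)$ in $C^1$, so it is within $O(\eta)$ in $C^3$ of a linear isometry. Composing the charts with isometries one after the other, starting from the outside, we may assume that these linear isometries are all the identity.

Join the charts by an even partition of unity with bounded rescaled derivatives. The resulting odd map $x$ is $x_\ell+O(\eta)$ in $C^3$ on each annulus, so it embeds each annulus after a slight shrinking. Since $|x|/d_n$ is close to $1$, it is injective and its image contains $\{K\sqrt t\leqslant r\leqslant\delta\}$. Its inverse, extended outwards by the original embedding, is $\psi_n$.
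\end{proof}

\subsection{The Einstein equation near a rigid metric}

Fix $0<\alpha<1$. The first lemma is the slice theorem of Ebin \cite{ebi}, in the regularity we need.

\begin{lem}\label{slice}
Let $\tilde g_n$ be smooth orbifold metrics converging to $\g_o$ in $C^{1,\alpha}$. There are smooth diffeomorphisms $\phi_n$ of $M_o$, fixing $p$ and converging to the identity in $C^{2,\alpha}$, such that $\dv_{\g_o}(\phi_n^*\tilde g_n)=0$.
\end{lem}

\begin{proof}
For a vector field $X$, let $\theta=\exp_{\g_o}X$. It fixes $p$, since $X$ is $\ZZ_2$-invariant. The map $(X,g)\mapsto\dv_{\theta^*\g_o}g$ is smooth from a neighborhood of $(0,\g_o)$ in $C^{2,\alpha}\times C^{1,\alpha}$ to $C^\alpha$. Its derivative in $X$ is $-\dv\mathcal L_X\g_o$, which is elliptic and self-adjoint with kernel the Killing fields. The implicit function theorem gives $X_n\to0$ such that $\dv_{\theta_n^*\g_o}\tilde g_n$ is dual to a Killing field $Y$ of $\g_o$. A divergence for $\theta_n^*\g_o$ is orthogonal to its Killing field $\theta_n^*Y$. Hence $(1+o(1))\|Y\|_{L^2}^2=0$, and $Y=0$. By elliptic regularity $X_n$ is smooth, and we take $\phi_n=\theta_n^{-1}$.
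\end{proof}

On divergence-free tensors, the linearization of $g\mapsto\Ric(g)-\Lambda g$ at $\g_o$ is the elliptic operator $Lk=Pk-\frac12\nabla d\tr k$.

\begin{lem}\label{linear}
Let $1<q<\infty$. For $\mu\in\RR$ and $k$ divergence-free,
$$\|k\|_{W^{2,q}}+|\mu|\leqslant C\Big(\|Lk-\mu\g_o\|_{L^q}+\Big|\int\tr k\Big|\Big).$$
\end{lem}

\begin{proof}
By ellipticity and Rellich's theorem, it suffices to show that $k=0$ and $\mu=0$ when the right-hand side vanishes. The trace of the equation is $(\nabla^*\nabla-\Lambda)\tr k=4\mu$, and integrating it gives $\mu=0$. By the Lichnerowicz inequality, the nonzero eigenvalues of $\nabla^*\nabla$ on functions are larger than $\Lambda$. So $\tr k=0$ and $Pk=0$, and rigidity gives $k=0$.
\end{proof}

\subsection{Removing the bubble}

\begin{proof}[Proof of Proposition \ref{rate}]
Let $\epsilon=t^{1/3}$, the radius at which the two terms of $\eta$ agree. With $\psi_n$ as in Lemma \ref{neck}, define a smooth orbifold metric on $M_o$ by
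$$\tilde g_n=\e+\kappa(r/\epsilon)(\psi_n^*\g_n-\e)\ \text{ on }\{r\leqslant2\epsilon\},\qquad\tilde g_n=\psi_n^*\g_n\ \text{ elsewhere}.$$
As $\eta(r)\leqslant2r^2$ for $r\geqslant\epsilon$, the estimate \eqref{neck est} shows that $\tilde g_n$ is bounded in $C^2$. It converges to $\g_o$ away from $p$, hence in $C^{1,\alpha}$ on $M_o$. Its volume is $1+O(\epsilon^4)$.

Take $\phi_n$ from Lemma \ref{slice}, and set $k=\phi_n^*\tilde g_n-\g_o$ and $\mu=\Lambda_n-\Lambda$. Then $k$ is divergence-free, $k\to0$ in $C^{1,\alpha}$, and
\begin{equation}\label{eq k}
Lk-\mu\g_o=\mathcal E+a_2*\nabla^2k+a_1*\nabla k+a_0*k.
\end{equation}
Here the coefficients $a_j$ tend to zero in $C^\alpha$, and the tensor $\mathcal E=\phi_n^*(\Ric(\tilde g_n)-\Lambda_n\tilde g_n)$ is bounded and supported in $\{r\leqslant3\epsilon\}$. Comparing volumes gives $|\int\tr k|\leqslant C\epsilon^4+o(1)\|k\|_{L^1}$.

Apply Lemma \ref{linear} with $q=8/7$ and absorb the small terms. Since $\|\mathcal E\|_{L^{8/7}}\leqslant C\epsilon^{7/2}$ and $W^{2,8/7}\subset L^{8/3}$, we get
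$$\|k\|_{L^{8/3}}+|\mu|\leqslant C\epsilon^{7/2}=Ct^{7/6}.$$
Now regard \eqref{eq k} as a linear elliptic system for $k$. At a given point, set $\ell=\max(r,\epsilon)$, and apply the interior $W^{2,8}$ estimate on a ball $B$ of radius a small multiple of $\ell$, in the local cover. This gives
$$|k|+\ell|\nabla k|\leqslant C\Big(\ell^{-3/2}\|k\|_{L^{8/3}}+\ell^2|\mu|+\ell^2\sup_B|\mathcal E|\Big)\leqslant Ct^{7/6}\ell^{-3/2},$$
because $\mathcal E$ vanishes on $B$ unless $\ell\leqslant C\epsilon$. On each fixed $\{r\geqslant r_0\}$, Schauder estimates also give $|\nabla^2k|\leqslant C(r_0)t^{7/6}$.

Let $s=2K\sqrt t$, and consider the embeddings $\psi_n\circ\phi_n$ on $\{r\geqslant s\}$. For these,
$$h=k+\phi_n^*(\psi_n^*\g_n-\tilde g_n).$$
The last term is supported in $\{r\leqslant3\epsilon\}$, where $\eta\leqslant Ct^2r^{-4}$. So \eqref{neck est} gives
$$|h|+r|\nabla h|\leqslant C\big(t^{7/6}r^{-3/2}+t^2r^{-4}\big)\leqslant C(s/r)^{7/3}.$$
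If $K$ is large, it also gives $|h|\leqslant\frac12$. All the conditions of Definition \ref{def scale} hold.
\end{proof}

\section{The obstructions}

\subsection{Stable Ricci-flat desingularizations}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(1)}]
Choose any scale $s$, and let $(\sigma_i)$ be the frame of Proposition \ref{comparison}.

We first find a closed anti-selfdual form concentrated on the bubble. On $T^*\Sp^2$, the closed compactly supported forms $d\big((1-\kappa(|x|/K))\alpha_1/u\big)$ converge in $L^2$ to $d(\alpha_1/u)$ as $K\to\infty$. The $L^2$ norm of $2$-forms is scale invariant. Transplanting these forms to $M$, with $K\to\infty$ slowly, and normalizing, we get closed forms $\zeta_n$ supported in $\{d_n\leqslant o(1)\}$ with
$$\|\zeta_n\|_{L^2}=1,\qquad\|\zeta_n+*\zeta_n\|_{L^2}\to0.$$
Let $\zeta_n-d\gamma_n$ be the harmonic representative of $\zeta_n$ on $(M,\g_n)$. Since $*\zeta_n$ is coclosed,
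$$\|d\gamma_n\|_{L^2}^2=\langle\zeta_n,d\gamma_n\rangle_{L^2}=\langle\zeta_n+*\zeta_n,d\gamma_n\rangle_{L^2},$$
so $\|d\gamma_n\|_{L^2}\to0$. The anti-selfdual part $\xi_n$ of $\zeta_n-d\gamma_n$ is defined and closed on $B_n$, and $\|\xi_n-\zeta_n\|_{L^2(B_n)}\to0$. Thus $|\xi_n|^2$ has total mass tending to $1$, and concentrates where $\rho\to0$.

Given $z\in\RR^3$, let $\sigma=(1-\kappa(4r/\delta))\sum z_i\sigma_i$, the cut-off factor being $1$ on $Z_n$. By stability, \eqref{test} and \eqref{rough},
$$0\leqslant\int|\xi_n|^2\big(|\nabla\sigma|^2-2\langle\Rp_{\g_n}\sigma,\sigma\rangle\big)\longrightarrow-2\langle R_o(p)z,z\rangle.$$
So $R_o(p)$ is nonpositive. Its trace is $\Lambda=0$, hence $R_o(p)=0$.
\end{proof}

\subsection{The first obstruction}

Take any scale $s$ and the frame of Proposition \ref{comparison}. Identify compact subsets of $T^*\Sp^2$ with subsets of $M$ in such a way that $\hat\g_n=t^{-1}\g_n\to\eh$. From now on, norms and derivatives refer to $\hat\g_n$, and estimates are uniform on compact sets. The symbols $\Rp_{\g_n}$ and $R_n$ still denote the unrescaled curvature.

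The frame $\omega_i^n=\sigma_i/t$ is orthonormal, and $|\nabla\omega_i^n|\leqslant Cs\sqrt t$ by \eqref{rough}. So it subconverges locally uniformly to a parallel frame. After rotating $(\sigma_i)$ and the radial frame of $\Omega^+_{\g_o}$ by the same constant matrix, the limit is the frame $(\omega_i)$ of Section \ref{sec def}. Write the connection forms as $A_i=ta_i$, so that $|a_i|\leqslant Cs/\sqrt t$. Equation \eqref{structure} becomes
\begin{equation}\label{rescaled}
da_i+c\,t\,a_j\wedge a_k=\sum_l(R_n)_{il}\,\omega^n_l.
\end{equation}
Integrate this over $\Sp^2$. The left-hand side gives $O(s^2)$, and the right-hand side tends to $R_o(p)_{i1}\int_{\Sp^2}\omega_1$. So the first column of $R_o(p)$ vanishes. This is the first obstruction of \cite{biq1,ozu2}, and it requires neither stability nor rigidity. After a rotation of the last two vectors of the frames,
$$R_o(p)=\operatorname{diag}(0,\lambda_2,\lambda_3),\qquad\lambda_2+\lambda_3=\Lambda.$$

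\subsection{Rigid orbifolds}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(2)}]
We must show that $\lambda_2\lambda_3=0$. By Proposition \ref{rate}, we may take $s=C\sqrt t$ above. Then the $a_i$ are bounded, and $R_n=R_o(p)+O(t)$ by \eqref{rough}. In particular, the functions
$$f_n=t^{-1}(R_n)_{11}$$
are locally bounded on the bubble.

\smallskip\noindent\emph{Step 1: the limit equation.} Write $\mathbf R=\Rp_{\g_n}$ and $\omega=\omega_1^n$. We have $\Delta\mathbf R=tQ(\mathbf R)$. So $\mathbf R$ converges locally in $C^1$, and its limit is parallel because $R_n\to R_o(p)$. Thus $\nabla\mathbf R\to0$. Differentiating $tf_n=\langle\mathbf R\omega,\omega\rangle$ twice gives
$$\Delta f_n=Q(R_n)_{11}+\tfrac2t\big\langle(\nabla\mathbf R)\omega,\nabla\omega\big\rangle+\dv\big(\tfrac2t\langle\mathbf R\omega,\nabla\omega\rangle\big).$$
Both $\nabla\omega$ and $\mathbf R\omega$ are $O(t)$. Hence the second term tends to zero, and the third is the divergence of a field of size $O(t)$. By interior $W^{1,q}$ estimates, $f_n$ subconverges locally uniformly to a function $f$ on $T^*\Sp^2$ with
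\begin{equation}\label{poisson}
\Delta_{\eh}f=Q(R_o(p))_{11}=-4\lambda_2\lambda_3.
\end{equation}

\smallskip\noindent\emph{Step 2: the mean of $f$ over $\Sp^2$ vanishes.} On $\Sp^2$, the forms $\omega_2^n$ and $\omega_3^n$ tend to zero, and so do $da_2$ and $da_3$ by \eqref{rescaled}. The Hodge decomposition on $\Sp^2$ gives $a_2=d\varphi+a'$, with $\varphi$ bounded in $L^2$ and $a'\to0$ in $L^2$. Therefore
$$\int_{\Sp^2}a_2\wedge a_3=-\int_{\Sp^2}\varphi\,da_3+\int_{\Sp^2}a'\wedge a_3\longrightarrow0.$$
Now integrate \eqref{rescaled} for $i=1$ over $\Sp^2$, and divide by $t$. The entries $(R_n)_{12}$ and $(R_n)_{13}$ are $O(t)$, so their terms disappear in the limit. We are left with
\begin{equation}\label{mean}
\int_{\Sp^2}f\,\omega_1=0.
\end{equation}

\smallskip\noindent\emph{Step 3: the expansion of $f$ has no constant term.} The function $(R_o)_{11}$ is even and vanishes at $p$. In normal coordinates, it equals a quadratic form $q$ up to $O(r^4)$. Let $y_n=\psi_n^{-1}/\sqrt t$, where $\psi_n$ is the embedding of Definition \ref{def scale}. These maps are defined on larger and larger annuli in the end of the bubble, and we lift them to $\RR^4$-valued maps on the double cover. They have bounded differential, and $|y_n|$ is comparable to $|x|$. By \eqref{fine} and the bound on $\nabla h$,
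$$|f_n-q(y_n)|\leqslant C\big(|x|^{-1/3}+t|x|^4\big),\qquad|\nabla^2y_n|\leqslant C\big(|x|^{-10/3}+t|x|\big).$$
So $y_n$ subconverges locally in $C^1$ to a map $y$ with $f=q(y)+O(|x|^{-1/3})$ and $|\partial^2y|\leqslant C|x|^{-10/3}$. Integrating the last bound twice from infinity gives
$$y=Hx+b+O(|x|^{-4/3})$$
for a nonzero matrix $H$ and a vector $b$. As $y(-x)=\pm y(x)$, the sign must be negative and $b=0$. Consequently,
\begin{equation}\label{asympt}
f=q(Hx)+o(1)\quad\text{at infinity}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} Let $\bar f$ be the average of $f$ under $U(2)$. By \eqref{poisson} and $\Delta u=8$, the function $\bar f+\frac12\lambda_2\lambda_3u$ is harmonic. It is constant on the boundary of each compact set $\{u\leqslant K\}$, so it is constant. By \eqref{asympt} and $u=|x|^2+o(1)$, it also equals a multiple of $|x|^2$ up to $o(1)$. It therefore vanishes:
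$$\bar f=-\tfrac12\lambda_2\lambda_3\,u.$$
On $\Sp^2$, we have $u=1$, and $\bar f=0$ by \eqref{mean}. Hence $\lambda_2\lambda_3=0$.
\end{proof}

\appendix
\section{A weighted maximum principle}

The metrics $\g_n$ have bounded Ricci curvature, bounded diameter and volume one. By Bishop-Gromov, their balls of radius $\ell\leqslant1$ have volume comparable to $\ell^4$. By \cite{ly}, their heat kernels are at most $C\tau^{-2}e^{-d(x,y)^2/5\tau}$ at times $\tau\leqslant1$, and hence at most $C$ at later times. Integrating against $e^{-\tau}$, we see that the Green kernel of $1-\Delta$ satisfies
$$0<G(x,y)\leqslant C\,d(x,y)^{-2}.$$

\begin{lem}\label{max}
There are $c_0\in(0,1)$ and $C$, independent of $n$, with the following property. Let $0<s\leqslant c_0$, $\rho=\max(s,d_n)$ and $a,b\geqslant0$. Let $B\subset\{d_n\leqslant c_0\}$ be a domain, let $v\geqslant0$ be Lipschitz on $\bar B$, and set $m=\max_{\partial B}v$. Differential inequalities are understood weakly in $B$.
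\begin{enumerate}
\item If $-\Delta v\leqslant c_0\rho^{-2}v+a\rho^{-7/3}+b\rho^{-10/3}$, then $v\leqslant C\big((a+m)\rho^{-1/3}+b\rho^{-4/3}\big)$.
\item If $(1-\Delta)v\leqslant a\rho^{-4/3}+b\rho^{-16/3}$, then $v\leqslant m+C\big(a+b\,s^{-4/3}\rho^{-2}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(1-\Delta)v\leqslant F$ with $F\geqslant0$ bounded, the maximum principle gives $v(x)\leqslant m+\int_BG(x,y)F(y)\,dy$. We claim that
\begin{equation}\label{potential}
\int_BG(x,y)\rho(y)^{-2-\gamma}dy\leqslant C_\gamma\begin{cases}1&\text{if }\gamma<0,\\ \rho(x)^{-\gamma}&\text{if }0<\gamma<2,\\ s^{2-\gamma}\rho(x)^{-2}&\text{if }\gamma>2.\end{cases}
\end{equation}
Where $d(x,y)\leqslant\rho(x)/2$, the values $\rho(y)$ and $\rho(x)$ are comparable, and the contribution is at most $C\rho(x)^{-\gamma}$. Elsewhere $d(x,y)\geqslant\frac15(\rho(x)+\rho(y))$, and the contribution is at most $C\sum\ell^{2-\gamma}(\rho(x)+\ell)^{-2}$, summed over dyadic $\ell\in[s,2]$. This proves \eqref{potential}, and (2) follows at once.

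For (1), let $w=(a+m)\rho^{-1/3}+b\rho^{-4/3}$. After increasing $a$ slightly, we may assume $w>0$. Let $\nu=\max v/w$. Since $1\leqslant c_0\rho^{-2}$ on $B$, we have $(1-\Delta)v\leqslant(2c_0\nu+1)\rho^{-2}w$. By \eqref{potential}, $\nu\leqslant1+C(2c_0\nu+1)$. This bounds $\nu$ if $c_0$ is small enough.
\end{proof}

\end{document}
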